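\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\I}{\mathbb I}
\newcommand{\Kk}{\mathbb K}\newcommand{\Ff}{\mathbb F}
\newcommand{\bq}{\mathfrak q}\newcommand{\fO}{\mathfrak O}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}\newcommand{\m}{\mathfrak m}\newcommand{\dd}{\mathfrak d}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}
\newcommand{\Oc}{\mathcal O}\newcommand{\ee}{\mathsf e}\newcommand{\ff}{\mathsf f}
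\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Der}{Der}

\begin{document}
\title[Poisson orders on all large quantum groups]{Poisson orders on large quantum groups beyond one-parameter families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono and Yakimov constructed Poisson orders on the Drinfeld doubles of those distinguished pre-Nichols algebras that lie in a one-parameter family. We remove this hypothesis. For every finite-dimensional Nichols algebra of diagonal type, the double is a Poisson order over its canonical Hopf subalgebra whenever the latter is central and of finite index, and the fiber algebras depend only on a conjugacy class in a reductive group. The Borel and unipotent subalgebras are treated as well. We then consider the question of the same authors on the De Concini--Kac--Procesi divisibility of dimensions. We prove the divisibility away from an explicit set of primes, and in particular at all very good primes, and we show that it fails in general. The derivations are obtained by deforming the braiding at one Cartan vertex at a time.
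\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quantum groups and Poisson orders}
De Concini, Kac and Procesi \cite{DK,DKP,DP} organized the irreducible representations of a quantized enveloping algebra at a root of unity according to conjugacy classes. Brown and Gordon \cite{BG} isolated the structure responsible for this. A \emph{Poisson order} is an algebra $R$, module-finite over a central Poisson algebra $Z$, with a linear map $Z\to\Der R$ that extends each Hamiltonian derivation $\{z,\cdot\}$ to $R$. The fibers of $R$ are isomorphic along symplectic leaves. The zero bracket always qualifies, so the issue is to obtain large leaves.

Andruskiewitsch, Angiono and Yakimov \cite{AAY} carried this theory over to doubles of distinguished pre-Nichols algebras. Their derivations come from specialization, so the braiding has to lie in a one-parameter family. This covers the Cartan and super types, $\mathtt{wk}(4)$ and $\mathtt{br}(2)$. It excludes the rest of Heckenberger's list \cite{H1}, for instance $\mathtt{br}(3)$ and all super modular and unidentified types. These cases are left open in \cite[\S1.3.1]{AAY}, and the same restriction is present in the recent work of Angiono and Vay on divided powers \cite{AV}. It is also asked in \cite[\S8.1]{AAY} whether the De Concini--Kac--Procesi conjecture on dimensions extends to these algebras. We settle the first problem and answer the second away from a few primes.

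\subsection{Large quantum groups}
Let $\bq=(q_{ij})_{i,j\in\I}$ be any braiding matrix with connected Dynkin diagram and finite-dimensional Nichols algebra. Let $q(\cdot,\cdot)$ be the associated bicharacter of $\Z^\I$ and $U=U_\bq$ the double of the bosonization of the distinguished pre-Nichols algebra. Denote by $\fO$ the set of Cartan roots and by $N_\beta$ the order of $q(\beta,\beta)$. Put
\[
\Sigma=\{N_\beta\beta:\beta\in\fO\},\qquad \Rad=\{\lambda\in\Z^\I: q(\lambda,\cdot)=q(\cdot,\lambda)=1\}.
\]
We fix a subgroup $\Lambda\subset\Z^\I$ such that
\begin{equation}\label{eq:hyp}
\Sigma\subset\Lambda\subset\Rad,\qquad [\Z^\I:\Lambda]<\infty .
\end{equation}
Let $Z$ be the Hopf subalgebra generated by $E_\beta^{N_\beta},F_\beta^{N_\beta}$ ($\beta\in\fO_+$) and $K_\lambda,L_\lambda$ ($\lambda\in\Lambda$). Condition \eqref{eq:hyp} says exactly that $Z$ is central and that $U$ is module-finite over it. Both are part of the definition of a Poisson order, and we assume nothing else. Extending the terminology of \cite{AAY}, we call every such $U$ a \emph{large quantum group}.

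Let $M=\Spec Z$. For $z\in M$ let $\cH_z=U\ot_Z\C_z$ be the fiber algebra. Every irreducible representation of $U$ factors through a unique $\cH_z$.

\subsection{Main results}
Let $G$ be the connected reductive group with character lattice $\Lambda$ and roots $\Sigma$, see \S\ref{ss:G}. Let $B^\pm=N^\pm T$ be opposite Borel subgroups, and let $\g,\bb^\pm,\n^\pm,\h$ be the Lie algebras of $G,B^\pm,N^\pm,T$. A \emph{Poisson datum} is a non-degenerate invariant symmetric form on $\g$ together with an isometry $\vartheta$ of $\h$ such that $1-\vartheta$ is invertible. The standard choice is $\vartheta=-1$.

\begin{maintheorem}\label{thA}
For every large quantum group there is an isomorphism of algebraic groups $M\simeq B^+\times B^-$ with the following properties. Put $\Phi(b_+,b_-)=b_+^{-1}b_-\in G$.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Each Poisson datum makes $M$ a Poisson algebraic group with dual Lie algebra $\g\oplus\h$, and $(U,Z)$ is a Poisson order for this bracket.
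\item $\Phi$ restricts to a local isomorphism from each symplectic leaf to a conjugacy class of $G$. For $\vartheta=-1$, the leaves are the connected components of the subsets of $\Phi^{-1}(\Oc)$, $\Oc$ a conjugacy class, on which all $K_\lambda L_\lambda$ take prescribed values.
\item If $\Phi(z)$ and $\Phi(z')$ are conjugate in $G$, then $\cH_z\simeq\cH_{z'}$.
\end{enumerate}
\end{maintheorem}

The Lie bialgebras found in \cite[\S7]{AAY} arise from Poisson data. Part (c) is stronger than \cite[Theorem A]{AAY} even for one-parameter families, since the additional torus coordinate of a leaf plays no role in it.

The subalgebras $U^{\geqslant}\supset U^+$ are module-finite over $Z^{\geqslant}=\C[B^+]$ and $Z^+=\C[B^+/T]$. Denote their fibers over $b\in B^+$ and $bT$ by $\cH_b^{\geqslant}$ and $\cH_b^+$.

\begin{maintheorem}\label{thB}
For each Poisson datum, $Z^{\geqslant}$ and $Z^+$ are Poisson subalgebras of $Z$, and $(U^{\geqslant},Z^{\geqslant})$ and $(U^+,Z^+)$ are Poisson orders. Up to isomorphism, $\cH_b^{\geqslant}$ and $\cH^+_b$ depend only on the double coset $B^-bB^-$.
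\end{maintheorem}

Thus these fibers are constant on double Bruhat cells and on open Richardson varieties. The negative halves are obtained by transposing $\bq$.

Call a prime $p$ \emph{admissible} if it is good for $\Sigma$ and $\Rad/\Z\Sigma$ has no $p$-torsion. Every very good prime is admissible. For example, all odd primes are admissible for the orthosymplectic quantum supergroups. Let $\Sigma_1,\dots,\Sigma_r$ be the irreducible components of $\Sigma$. Let $\ell_k$ be the largest product of admissible primes (with repetitions) that divides $N_\beta$ whenever $N_\beta\beta\in\Sigma_k$.

\begin{maintheorem}\label{thC}
\emph{(a)} Let $V$ be an irreducible $\cH_z$-module, and let $\Oc_k$ be the conjugacy class of the image of $\Phi(z)$ in the $k$-th simple factor of the adjoint group of $G$. Then
\[
\prod_{k=1}^r\ell_k^{\,\dim\Oc_k/2}\quad\text{divides}\quad\dim V .
\]

\emph{(b)} Admissibility cannot be dropped. There is a matrix of Cartan type $A_2$ with all $N_\beta=3$, and an irreducible module attached to the regular unipotent class whose dimension is less than $3^3$.
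\end{maintheorem}

For the De Concini--Kac algebras this divisibility was conjectured in \cite{DKP}. Proofs under restrictions on the root of unity were given by Kremnizer \cite{Kr} and Sevostyanov \cite{Se}, by other methods. We do not determine for which $\bq$ the divisibility persists at the non-admissible primes.

\subsection{Strategy and organization}
Section \ref{s:large} collects the known facts that we use.

\begin{step}
Reflections at non-Cartan vertices respect the coproduct of $Z$, and they move each simple root of $\Sigma$ to a Cartan vertex (Section \ref{s:lusztig}).
\end{step}
\begin{step}
At a Cartan vertex we discard all relations except the quantum Serre relations there. The resulting algebra can be deformed, which gives derivations as in \cite{DK}. The main point is that they preserve the discarded relations (Section \ref{s:der}).
\end{step}
\begin{step}
A cocycle argument identifies these derivations, on $Z$, with dressing vector fields. This gives Theorems \ref{thA} and \ref{thB} (Sections \ref{s:poisson} and \ref{s:borel}).
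\end{step}
\begin{step}
Using Theorem \ref{thA}(c), we spread an irreducible module over a subvariety of half the dimension of its conjugacy class. We then compare the growth of the resulting module over $U^-$ and over $Z^-$ (Section \ref{s:dim}). The multidegrees that occur are Joseph polynomials. For a related approach to statements of Kac--Weisfeiler type see \cite{Ti}.
\end{step}

\subsection*{Notations}
The base field is $\C$. The standard basis of $\Z^\I$ is $(\alpha_j)$. We write $(s)_q=1+q+\dots+q^{s-1}$ and $(s)^!_q=(1)_q\cdots(s)_q$. The components of $v\in\g$ in $\n^+,\h,\n^-$ are $v_+,v_0,v_-$.

\section{Large quantum groups}\label{s:large}
In this section we state the required properties of $U$, none of which involves a family, and identify the group $M$.

\subsection{The algebra $U$}
We follow \cite{H2,An2}; our $L_j$ is the inverse of the one in \cite{AAY}. Let $\mathcal U$ be generated by $E_j,F_j$ and commuting invertible group-likes $K_j,L_j$. If $v$ has degree $\nu$, where $\deg E_j=\alpha_j=-\deg F_j$, then
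\begin{gather*}
K_\mu v=q(\mu,\nu)vK_\mu,\qquad L_\mu v=q(\nu,\mu)^{-1}vL_\mu,\qquad [E_j,F_k]=\delta_{jk}(K_j-L_j),\\
\Delta(E_j)=E_j\ot1+K_j\ot E_j,\qquad \Delta(F_j)=F_j\ot L_j+1\ot F_j .
\end{gather*}
Then $U=\mathcal U/(I^+,I^-)$, where $I^\pm$ are the graded braided Hopf ideals defining the distinguished pre-Nichols algebras of $\bq$ and $\bq^t$. We write $\underline\Delta$ for the braided coproduct, $(c_{ij})$ for the generalized Cartan matrix, $s_i$ for the reflections, $\rho_i\bq$ for the reflected matrices and $\varDelta$ for the roots. A vertex $i$ is \emph{Cartan} if $q_{ij}q_{ji}=q_{ii}^{c_{ij}}$ for all $j\ne i$. The Cartan roots are the images of the corresponding $\alpha_i$ under the Weyl groupoid. We equip $\rho_i\bq$ with the lattice $s_i\Lambda$, which satisfies \eqref{eq:hyp}.

For fixed $i$ and $j\neq i$ put $m_j=-c_{ij}<N_{\alpha_i}$ and
\[
E_{j,0}=E_j,\quad E_{j,s+1}=E_iE_{j,s}-K_iE_{j,s}K_i^{-1}E_i,\quad \kappa_s=(s)_{q_{ii}}(1-q_{ii}^{s-1}q_{ij}q_{ji}).
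\]
Define $F_{j,s}$ in the same way from $F_j,F_i,L_i$. For $1\le m\le m_j$ we have $\kappa_m\ne0$ and, by \cite[\S4]{H2},
\begin{align}
[E_{j,m},F_i]&=-\kappa_mL_iE_{j,m-1},\label{eq:EF}\\
\Delta(E_{j,m})&=E_{j,m}\ot1+\sum_{s=0}^m\frac{\kappa_m\cdots\kappa_{m-s+1}}{(s)^!_{q_{ii}}}\,E_i^sK_i^{m-s}K_j\ot E_{j,m-s}.\label{eq:cop}
\end{align}

The following facts are known.
\begin{enumerate}[leftmargin=*,label=\rm(P\arabic*)]
\item\label{P1} \cite[\S4]{H2}, \cite[\S3]{An1}. There is a triangular decomposition $U\simeq U^+\ot U^0\ot U^-$. Exchanging $E_j\leftrightarrow F_j$ and $K_j\leftrightarrow L_j$ gives an algebra isomorphism $\phi$ between $U_\bq$ and $U_{\bq^t}$ that reverses the coproduct. Exchanging $E_j\leftrightarrow F_j$ and fixing $K_j,L_j$ gives an antiautomorphism $\psi$ of $U$.
\item\label{P2} \cite[\S6]{H2}, \cite[Proposition 10]{An2}. There are algebra isomorphisms $T_i:U_{\rho_i\bq}\to U_\bq$ with
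\begin{gather*}
K_\mu\mapsto K_{s_i\mu},\quad L_\mu\mapsto L_{s_i\mu},\quad E_i\mapsto F_iL_i^{-1},\quad F_i\mapsto K_i^{-1}E_i,\\
E_j\mapsto E_{j,m_j},\qquad F_j\mapsto \lambda_j^{-1}F_{j,m_j}\qquad(j\ne i).
\end{gather*}
Here $\lambda_j$ is $\pm\kappa_1\cdots\kappa_{m_j}$ times a monomial in the entries of $\bq$. Up to rescaling the $E_j$ and $F_j$, we have $T_i^{-1}=\psi T_i\psi$. Also $E_{j,m_j+1}=F_{j,m_j+1}=0$ in $U$.
\item\label{P3} \cite[\S3]{An2}. A reduced word $(i_1,i_2,\dots)$ of maximal length enumerates $\varDelta_+$ as $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. It defines root vectors $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$, and likewise $F_{\beta_k}$. If $\beta\notin\fO$ then $E_\beta^{N_\beta}=F_\beta^{N_\beta}=0$. The ordered monomials with exponent less than $N_\beta$ at each $\beta\notin\fO$ are bases of $U^\pm$. Two root vectors skew-commute modulo monomials in the root vectors strictly between them.
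\item\label{P4} \cite[Corollary 4.2]{AAR1}. The monomials in $E_{\beta_1},\dots,E_{\beta_k}$ span a subalgebra $C$ with $\underline\Delta(C)\subset C\ot U^+$.
\item\label{P5} \cite[\S4]{An2}, \cite[\S4.5]{AAY}. The $E_\beta^{N_\beta}$, respectively $F_\beta^{N_\beta}$, $\beta\in\fO_+$, generate polynomial braided Hopf subalgebras $Z^\pm$ that do not depend on the reduced word. With $Z^{\geqslant}=Z^+\ot\C[K_\Lambda]$ and $Z^{\leqslant}=\C[L_\Lambda]\ot Z^-$, the algebra $Z=Z^{\geqslant}\ot Z^{\leqslant}$ is a central Hopf subalgebra, and $U$ is free of finite rank over $Z$.
\item\label{P6} \cite[Theorems 1.1 and 3.6]{AAR2}. $\Sigma$ is empty or a root system. The Lie algebra of the unipotent group $\Spec Z^+$ is isomorphic to the positive nilpotent subalgebra of the semisimple Lie algebra with roots $\Sigma$.
\end{enumerate}

\subsection{The groups $G$ and $M$}\label{ss:G}
If $i$ is a Cartan vertex, then $\rho_i\bq$ and $\bq$ have the same Dynkin diagram, so $s_i$ permutes $\varDelta$ and $\Sigma$. Conjugating by the Weyl groupoid, each $\beta\in\fO$ gives a reflection $\mu\mapsto\mu-\beta^\vee(\mu)\beta$ of $\Z^\I$ preserving $\varDelta$ and $\Sigma$, and
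\begin{equation}\label{eq:cartan}
q(\beta,\mu)q(\mu,\beta)=q(\beta,\beta)^{\beta^\vee(\mu)} .
\end{equation}
These reflections generate a finite group. For $a=N_\beta\beta$, the functional $h_a=\beta^\vee/N_\beta$ is integral on $\Rad$ by \eqref{eq:cartan}. Hence $\Lambda$, $\Sigma$ and the coroots $h_a$ form a root datum, which defines $G$. It also follows that the torsion of $\Rad/\Z\Sigma$ embeds in the fundamental group of $\Sigma$, so very good primes are admissible.

Let $\Pi$ be the base of $\Sigma$ and $x_a,y_a,h_a$ ($a\in\Pi$) Chevalley generators, with $x_a\in\n^+$. Let $\delta_a$ be the derivation of $U$ that multiplies elements of degree $\mu$ by $\langle\mu,h_a\rangle$.

\begin{lemma}\label{l:M}
For $a\in\Pi$ choose non-zero $e_a\in Z^+$ and $f_a\in Z^-$ of degrees $a$ and $-a$. There is an isomorphism $M\simeq B^+\times B^-$ such that:
\begin{itemize}[leftmargin=*]
\item $K_\lambda$ and $L_\lambda$ are the characters $\lambda$ of $B^+$ and of $B^-$;
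\item $Z^+=\C[B^+/T]$ and $Z^-=\C[T\backslash B^-]$;
\item $e_a(\exp cx_a)=f_a(\exp cy_a)=c$ for $c\in\C$.
\end{itemize}
The grading of $Z$ corresponds to conjugation by the diagonal copy of $T$.
\end{lemma}
\begin{proof}
By \ref{P5}, $M=\Spec Z^{\geqslant}\times\Spec Z^{\leqslant}$ and $\Spec Z^{\geqslant}=\Spec Z^+\rtimes T$. The weights of $T$ on the Lie algebra of $\Spec Z^+$ are the elements of $\Sigma_+$, each with multiplicity one. By \ref{P6} its abelianization has dimension $|\Pi|$, so it is generated by the vectors of weights in $\Pi$. These satisfy the Serre relations for weight reasons. By dimension, the Lie algebra is $T$-equivariantly isomorphic to $\n^+$, with any prescribed normalization of the generators. The negative part follows by applying $\phi$.
\end{proof}

For $t\in\Hom(\Z^\I,\C^\times)$, multiplying $E_j,K_j,L_j$ by $t(\alpha_j)$ and fixing $F_j$ is an algebra automorphism of $U$. On $M$ it induces
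\begin{equation}\label{eq:vert}
(b_+,b_-)\mapsto(tb_+,tb_-).
\end{equation}
The orbits of this action of $T$ are the non-empty fibers of $\Phi$.

\begin{remark}
Condition \eqref{eq:hyp} depends on $\bq$ and not only on its diagram. It can be met by a matrix with the given diagram whenever the labels generate a group of order not divisible by $4$. An example is $\mathtt g(8,6)$, where $\Sigma$ has type $E_7$.

Indeed, by \eqref{eq:cartan} the form $Q(\mu)=q(\mu,\mu)$ descends to $\Z^\I/\Z\Sigma$. Write this group as a sum of cyclic groups. A generator $\mu$ of finite order $n$ satisfies $Q(\mu)^{2n}=Q(\mu)^{n^2}=1$, hence $Q(\mu)^n=1$ under our assumption. So $Q$ is represented by a bicharacter of $\Z^\I/\Z\Sigma$ of finite order that is triangular in these generators.
\end{remark}

\section{Lusztig isomorphisms and the coproduct}\label{s:lusztig}
In this section we reduce the study of a simple root of $\Sigma$ to that of a Cartan vertex. The twist formula below is the non-Cartan analogue of \cite[37.3.2]{Lu}; for a braided version see \cite[\S4]{An2}.

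\begin{proposition}\label{p:twist}
If $i$ is not a Cartan vertex, then $T_i$ restricts to an isomorphism of Hopf algebras $Z_{\rho_i\bq}\to Z_\bq$ that maps $Z^\pm$ onto $Z^\pm$.
\end{proposition}
\begin{proof}
Take a reduced word of maximal length for $\bq$ beginning with $i$. Deleting this letter and appending a suitable one gives such a word for $\rho_i\bq$. The root vectors of the two words for the roots other than $\alpha_i$ correspond under $T_i$. Since $\alpha_i\notin\fO$, \ref{P5} gives $T_i(Z^\pm)=Z^\pm$, and so $T_i(Z)=Z$.

Omit the index $i$ from the generators, and let $n=N_{\alpha_i}$, so that $E^n=F^n=0$. Put
\[
\zeta=q_{ii}^{-1},\quad \ee=K^{-1}E,\quad \ff=FL^{-1},\quad A=\ee\ot\ff,\quad \Theta=\sum_{t<n}A^t/(t)_\zeta^! .
\]
The element $\Theta$ is invertible and commutes with $Z\ot Z$. It therefore suffices to prove
\begin{equation}\label{eq:twist}
\Theta\cdot(T_i\ot T_i)\Delta(v)=\Delta(T_iv)\cdot\Theta
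\end{equation}
for the generators $v$. For group-likes it holds because $\Theta$ has degree $0$.

From $[\ee,\ff]=L^{-1}-K^{-1}$ we get
\[
[\ee,\ff^t]=(t)_\zeta(\ff^{t-1}L^{-1}-K^{-1}\ff^{t-1}),\qquad [\ee^t,\ff]=(t)_\zeta(L^{-1}\ee^{t-1}-\ee^{t-1}K^{-1}).
\]
Summing over $t$ gives
\begin{align*}
\Theta(\ee\ot L^{-1}+1\ot\ee)&=(\ee\ot K^{-1}+1\ot\ee)\Theta,\\
\Theta(\ff\ot1+K^{-1}\ot\ff)&=(\ff\ot1+L^{-1}\ot\ff)\Theta ,
\end{align*}
which is \eqref{eq:twist} for $F_i$ and $E_i$.

Let $j\ne i$, $m=m_j$ and $B_s=E^sK^{m-s}K_j\ot E_{j,m-s}$. Then $(T_i\ot T_i)\Delta(E_j)=E_{j,m}\ot1+B_0$. The first summand commutes with $\Theta$ because $E_{j,m+1}=0$. By \eqref{eq:EF},
\[
AB_s-\zeta^sB_sA=\zeta^s\kappa_{m-s}B_{s+1}\qquad(0\le s\le m),
\]
where $\kappa_0=0$. By induction on $t$,
\[
A^tB_0=\sum_s\binom ts_{\!\zeta}\zeta^{s(s-1)/2}\kappa_m\cdots\kappa_{m-s+1}B_sA^{t-s}.
\]
Now $(s)^!_\zeta=\zeta^{s(s-1)/2}(s)^!_{q_{ii}}$, and $B_sA^u=0$ for $s+u\ge n$. So \eqref{eq:cop} gives \eqref{eq:twist} for $E_j$. Finally, $\phi\ot\phi$ followed by the flip fixes $A$. Hence the case of $F_j$ follows from that of $E_j$ for $\bq^t$.
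\end{proof}

\begin{lemma}\label{l:chain}
Let $N_\beta\beta\in\Pi$. There is a reduced word $(i_1,\dots,i_k)$ with $\beta_k=\beta$ and $\beta_1,\dots,\beta_{k-1}\notin\fO$.
\end{lemma}
\begin{proof}
Choose a real functional $\nu$ with $\nu(\beta)=0$ that is positive on the other positive Cartan roots and vanishes on no root other than $\pm\beta$. If $\nu(\alpha_j)<0$, then $j$ is not Cartan. Reflecting at $j$ lowers by one the number of positive roots on which $\nu$ is negative. Repeat until $\nu$ is non-negative on all simple roots. At that point $\beta$ has become a sum of simple roots killed by $\nu$, so it is simple. All the roots $\beta_m$ produced are positive, so the word is reduced.
\end{proof}

\section{The derivations attached to Cartan roots}\label{s:der}
In this section we construct the derivations that replace those obtained from a family. Until \S\ref{ss:XY}, $i$ is a Cartan vertex, $N=N_{\alpha_i}$, $a=N\alpha_i$, and the index $i$ is omitted from the generators.

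\subsection{Deforming one vertex}
Let $R=\C[[\hbar]]$ and
\[
\mathbf q(\mu,\nu)=q(\mu,\nu)\exp\bigl(\hbar\,\alpha_i^\vee(\mu)\alpha_i^\vee(\nu)/4\bigr).
\]
Then $\mathbf q_{ii}=q_{ii}e^\hbar$ and $\mathbf q_{ij}\mathbf q_{ji}=\mathbf q_{ii}^{c_{ij}}$. Define $\cA_R$ over $R$ as $\mathcal U$ was defined, using $\mathbf q$, and impose only the further relations $E_{j,m_j+1}=F_{j,m_j+1}=0$ for $j\ne i$. These elements are skew-primitive and commute with the generators of the opposite sign. So $\cA_R$ is a Hopf algebra with a triangular decomposition. Its positive part is an Ore extension $\cK_R\ot R[E]$ of the free algebra $\cK_R$ on the $E_{j,s}$, $0\le s\le m_j$, and similarly for the negative part. In particular $\cA_R$ is free over $R$.

We drop the subscript $R$ to denote reduction modulo $\hbar$. Then $U=\cA/J$, where $J$ is generated by the images of $I^\pm$, which we still call $I^\pm$. \emph{The ideal $J$ need not deform.}

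Primes will refer to $\rho_i\bq$. The deformation of $\rho_i\bq$ is the reflection of $\mathbf q$. By \cite[Proposition 6.8]{H2}, the formulas in \ref{P2} define an isomorphism $T_i:\cA'_R\to\cA_R$ after extending scalars to $\C((\hbar))$. The $\kappa_s$, $1\le s\le m_j$, are units of $R$, so this isomorphism is defined over $R$. Its reduction maps $J'$ onto $J$ by \ref{P2}.

Let $x\in\cA_R^+$ be homogeneous. Let $E^r\ot x_{r,t}\ot E^t$ be the component of the iterated braided coproduct of $x$ with outer degrees $r\alpha_i$ and $t\alpha_i$. The commutation rule of a Drinfeld double gives
\begin{equation}\label{eq:double}
[F^N,x]=\sum_{\substack{r+s+t=N\\ s<N}}u_{rst}\,\frac{(N)^!_{\mathbf q_{ii}}}{(s)^!_{\mathbf q_{ii}}}\;x_{r,t}K^tL^rF^s,\qquad u_{rst}\in R^\times ,
\end{equation}
compare \cite[\S3.1]{Lu}. Indeed, the iterated coproduct of $F^N$ contributes a multinomial coefficient, and the two pairings contribute $(r)^!$ and $(t)^!$ up to units. Each coefficient in \eqref{eq:double} is divisible by $\hbar$ exactly once. Applying $\phi$ gives the analogous formula for $E^N$ and $\cA^-_R$.

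The elements $E^N,F^N,K^N,L^N$ are central in $\cA$. This follows from \eqref{eq:hyp}, \eqref{eq:double}, the identity $0=E_{j,N}=E^NE_j-q_{ij}^NE_jE^N$ in $\cA$, and its analogue for $F$. If $u\in\cA_R$ has central reduction $\bar u$, define a derivation of $\cA$ by
\[
D_u=N^{-2}\hbar^{-1}[u,\cdot\,]\bmod\hbar .
\]
Directly from the definitions,
\begin{equation}\label{eq:DK}
D_{uv}=\bar uD_v+\bar vD_u,\qquad D_{K^{\pm N}}=\pm\tfrac12K_a^{\pm1}\delta_a,\qquad D_{L^{\pm N}}=\mp\tfrac12L_a^{\pm1}\delta_a .
\end{equation}

\begin{proposition}\label{p:descent}
$D_{E^N}$ and $D_{F^N}$ preserve $J$. Hence they induce derivations of $U$.
\end{proposition}
\begin{proof}
The ideal $I^+$ is a graded coideal, and it meets $\C[E]$ trivially by \ref{P3}. So $x\in I^+$ implies $x_{r,t}\in I^+$. By \eqref{eq:double}, $D_{F^N}(I^+)\subset J$. Likewise $D_{E^N}(I^-)\subset J$.

Next we show that $D_{E^N}(I^+)\subset J$. By \eqref{eq:cop}, $\cK$ maps into the coinvariants of the braided Hopf algebra projection $U^+\to\C[E]$. Multiplication identifies $U^+$ with the tensor product of these coinvariants and $\C[E]$. Therefore
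\[
I^+=(I^+\cap\cK)\,\C[E].
\]
Since $D_{E^N}(E)=0$, it suffices to treat $x\in I^+\cap\cK$.

We have $T_i(E'_j)=E_{j,m_j}$ and $T_i(E')=FL^{-1}$. By \eqref{eq:EF}, $E_{j,s-1}$ is a multiple of a skew commutator of $FL^{-1}$ and $E_{j,s}$. Hence $\cK\subset T_i(\cA'^+)$, and
\[
T_i^{-1}(x)\in\cA'^+\cap J'=I'^+ .
\]
On the other hand $T_i^{-1}(E)=K'^{-1}F'$ in $\cA'_R$. So $T_i^{-1}D_{E^N}T_i$ is a scalar multiple of
\begin{equation}\label{eq:conj}
K'^{-N}D_{F'^N}+F'^ND_{K'^{-N}} .
\end{equation}
The first term sends $I'^+$ into $J'$ by the first paragraph applied to $\rho_i\bq$. The second does so by \eqref{eq:DK}. Thus $D_{E^N}(x)\in T_i(J')=J$. The proof that $D_{F^N}(I^-)\subset J$ is symmetric.
\end{proof}

\subsection{Compatibility with the coproduct}\label{ss:XY}
\begin{theorem}\label{t:XY}
For each $a\in\Pi$ there are non-zero $e_a\in Z^+$, $f_a\in Z^-$ and derivations $X_a,Y_a$ of $U$, of respective degrees $a,-a,a,-a$, with the following properties. The derivations preserve $Z$, and on $Z$
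\begin{equation}\label{eq:X1}
\begin{aligned}
\Delta X_a&=(X_a\ot K_a^{-1}+1\ot X_a-\tfrac12\delta_a\ot K_a^{-1}e_a)\Delta,\\
\Delta Y_a&=(Y_a\ot L_a+1\ot Y_a+\tfrac12\delta_a\ot f_a)\Delta ,
\end{aligned}
\end{equation}
where elements of $Z$ act by multiplication. Both derivations kill the $K_\lambda L_\lambda$, $\lambda\in\Lambda$, and
\begin{equation}\label{eq:X2}
\begin{aligned}
X_a(K_\lambda)&=\tfrac12\langle\lambda,h_a\rangle K_a^{-1}e_aK_\lambda,& X_a(f_a)&=1-K_a^{-1}L_a,\\
Y_a(K_\lambda)&=\tfrac12\langle\lambda,h_a\rangle f_aK_\lambda,& Y_a(e_a)&=K_a-L_a+e_af_a .
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
Suppose first that $a=N\alpha_i$. Take $x=E^N$ in \eqref{eq:double}. Then $x_{r,t}$ is divisible by $\hbar$ unless $r=N$ or $t=N$. So $D_{F^N}(E^N)$ is a combination of $K_a$ and $L_a$ with non-zero coefficients, and it is killed by the counit. Put $e=E^N$, and let $f$ be the scalar multiple of $F^N$ with $D_f(e)=K_a-L_a$. Define
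\[
e_a=\bar e,\qquad f_a=\bar f,\qquad X_a=-K_a^{-1}D_e,\qquad Y_a=L_aD_{fL^{-N}} .
\]
The stated values follow from \eqref{eq:DK} and the antisymmetry $D_u(\bar v)=-D_v(\bar u)$, together with the commutation of $e$ and $f$ with $K_\lambda$ and $L_\lambda$.

Let $(u,g)$ be $(e,K^N)$ or $(fL^{-N},L^{-N})$. Then $\Delta(u)\equiv u\ot1+g\ot u$ modulo $\hbar$. Hence, for some $\omega\in U\ot U$,
\begin{equation}\label{eq:omega}
\Delta D_u=(D_u\ot1+\bar g\ot D_u+\tfrac12\bar g\delta_a\ot\bar u+\ad\omega)\Delta .
\end{equation}
On $Z$ the last term vanishes, and this gives \eqref{eq:X1}.

Let $\pi:U\to\cH_1$ be the projection onto the fiber at the identity, a finite-dimensional Hopf algebra. Let $z\in Z$. Applying $\pi\ot\pi$ to \eqref{eq:omega} shows that $\pi D_u(z)$ is primitive. It is therefore zero, as the characteristic is $0$. Applying $\mathrm{id}\ot\pi$ now gives
\[
(\mathrm{id}\ot\pi)\Delta D_u(z)=D_u(z)\ot1 .
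\]
Since $U$ is free over $Z$, the coinvariants of $\pi$ are $Z$. So $D_u(z)\in Z$.

For general $a$, take the word of Lemma \ref{l:chain} and put $T_w=T_{i_1}\cdots T_{i_{k-1}}$. Transport by $T_w$ the elements and derivations attached to the Cartan vertex $i_k$. All the properties are preserved, by Proposition \ref{p:twist}.
\end{proof}

From now on we identify $M$ with $B^+\times B^-$ by Lemma \ref{l:M}, using these $e_a$ and $f_a$.

\section{Poisson orders and representations}\label{s:poisson}
In this section we identify the vector fields induced by $X_a,Y_a$ and prove Theorem \ref{thA}. Let $\m=\bb^+\oplus\bb^-$.

\subsection{Dressing vector fields}
For $x\in\g$ and $m=(b_+,b_-)\in M$ put
\begin{equation}\label{eq:xi}
d=\Ad_{b_+}x-\Ad_{b_-}x,\qquad \xi_x(m)=(d_++\tfrac12d_0,\,-d_--\tfrac12d_0)\,m .
\end{equation}
The field $\xi_x$ kills the functions $K_\lambda L_\lambda$, and $\Phi$ maps it to the conjugation field $g\mapsto gx-xg$. Together, $\Phi$ and these functions define an \'etale map $M\to G\times T$. Hence $x\mapsto\xi_x$ is a homomorphism of Lie algebras. Also $\xi_{h_a}=-\delta_a$ on $Z$.

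The vector $\xi_x(m)m^{-1}$ is the projection of $\Ad_m(x,x)\in\g\oplus\g$, along the diagonal, to the ideal $\{(v,v')\in\m:v_0+v'_0=0\}$. Let $(x^m,x^m)$ be the diagonal component. Then
\begin{equation}\label{eq:cocycle}
\xi_x(mm')=m\,\xi_x(m')+\xi_{x^{m'}}(m)\,m' .
\end{equation}

\begin{proposition}\label{p:ident}
On $Z$ we have $X_a=\xi_{y_a}$ and $Y_a=\xi_{x_a}$ for all $a\in\Pi$.
\end{proposition}
\begin{proof}
As $a$ is simple, we have, with the functions evaluated at $m$,
\begin{equation}\label{eq:Ad}
\Ad_{b_+}y_a\in K_a^{-1}(y_a+e_ah_a)+\n^+,\qquad \Ad_{b_-}x_a\in L_ax_a-f_ah_a+\n^- .
\end{equation}
Therefore $y_a^m=K_a^{-1}(y_a+\frac12e_ah_a)$ and $x_a^m=L_ax_a-\frac12f_ah_a$. By \eqref{eq:cocycle}, the fields $\xi_{y_a}$ and $\xi_{x_a}$ satisfy \eqref{eq:X1} in place of $X_a$ and $Y_a$.

They also satisfy \eqref{eq:X2}. The values on $K_\lambda$ are read off from $d_0$. For the other two, \eqref{eq:xi} and \eqref{eq:Ad} show that the $B^-$-component of $\xi_{y_a}$ and the $B^+$-component of $\xi_{x_a}$ are
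\[
b_-y_a-K_a^{-1}(y_a+\tfrac12e_ah_a)b_-,\qquad b_+x_a-(L_ax_a-\tfrac12f_ah_a)b_+ .
\]
One evaluates these on $f_a$ and $e_a$ using $\Delta f_a=f_a\ot L_a+1\ot f_a$ and $\Delta e_a=e_a\ot1+K_a\ot e_a$.

Let $W=X_a-\xi_{y_a}$ and $\chi=K_a^{-1}$, or let $W=Y_a-\xi_{x_a}$ and $\chi=L_a$. Then $\Delta W=(W\ot\chi+1\ot W)\Delta$, and $W$ kills all $K_\lambda,L_\lambda$. So
\[
c(m)=\chi(m)^{-1}W(m)m^{-1}
\]
is a $1$-cocycle of $M$ with values in $\n^+\oplus\n^-$, on which $M$ acts by $\chi^{-1}\Ad$.

Functions of non-zero degree vanish on $T\times T$. The only generator of $Z^\pm$ that $W$ could send to degree $0$ is $f_a$, respectively $e_a$, and it is killed by $W$. Thus $c$ vanishes on $T\times T$, and its differential is $T\times T$-equivariant. The differential therefore sends a vector of weight $\varpi$ to a vector of $\n^+\oplus\n^-$ of adjoint weight $\varpi+\chi$. Here $\chi$ is $(-a,0)$ or $(0,a)$. If $\varpi=(a',0)$ or $(0,-a')$ with $a'\in\Pi$, then $\varpi+\chi$ is not a weight of $\n^+\oplus\n^-$. So the differential of $c$ vanishes on a generating set of $\m$, hence on $\m$. As $M$ is connected, $c=0$.
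\end{proof}

Call a vector field on $M$ \emph{liftable} if it extends to a derivation of $U$, and \emph{vertical} if it is tangent to the fibers of $\Phi$.

\begin{theorem}\label{t:lift}
All $\xi_x$, $x\in\g$, and all vertical vector fields are liftable.
\end{theorem}
\begin{proof}
The liftable fields form a Lie algebra and a $Z$-module. They include $\xi_{x_a}$ and $\xi_{y_a}$ by Proposition \ref{p:ident}, and $\xi_h$ for $h\in\h$ by the grading. So they include all $\xi_x$. The module of vertical fields is generated by the fields of the action \eqref{eq:vert}, which comes from automorphisms of $U$.
\end{proof}

We use the following standard fact, see \cite[11.8]{DP}.

\begin{lemma}\label{l:flow}
Let an algebra be free of finite rank over the central subalgebra $\C[S]$, with $S$ smooth. Let $S'\subset S$ be a connected submanifold. Suppose that its tangent spaces are spanned by vector fields on $S$ that are tangent to $S'$ and extend to derivations of the algebra. Then the fibers over $S'$ are isomorphic.
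\end{lemma}
\begin{proof}
Along an integral curve, such a derivation is a connection satisfying the Leibniz rule for the product. Its parallel transport consists of algebra isomorphisms. The local flows have open orbits in $S'$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}\label{ss:pfA}
Fix a Poisson datum. Give $\dd=\g\oplus\h$ the difference of the forms on $\g$ and $\h$. Give $\dd\oplus\dd$ the difference of the forms on its two summands. The map
\[
\m\to\dd\oplus\dd,\qquad (v,v')\mapsto\bigl((v,\vartheta v_0),(v',v'_0)\bigr)
\]
identifies $\m$ with a Lagrangian subalgebra complementary to the diagonal $\dd$. This is a Manin triple, and $M$ acts algebraically on $\dd\oplus\dd$ through $G\times G$.

Consequently $M$ is a Poisson algebraic group with $\m^*\simeq\dd$, see \cite{STS,LY}. The Poisson bivector sends the left-invariant form $u\in\dd$, up to a fixed sign, to the dressing field $m\mapsto\mathrm{pr}_\m(\Ad_m(u,u))\,m$. For $u=(x,h)$, with $d$ as in \eqref{eq:xi}, this field is
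\begin{equation}\label{eq:xitheta}
\xi^\vartheta_x(m)=\bigl(d_++(1-\vartheta)^{-1}d_0,\ -d_-+\vartheta(1-\vartheta)^{-1}d_0\bigr)m .
\end{equation}

(a) The difference $\xi_x^\vartheta-\xi_x$ is vertical, so $\xi_x^\vartheta$ is liftable by Theorem \ref{t:lift}. Choose lifts of the dressing fields of a basis of $\dd$. Expanding $dz$ in the corresponding left-invariant forms gives a lift of $\{z,\cdot\}$ that is linear in $z$.

(b) The vector $\xi^\vartheta_x(m)$ vanishes exactly when $d=0$, that is, when $\Phi(m)$ centralizes $x$. Its image under $\Phi$ is the conjugation field of $x$. So $\Phi$ maps the tangent space of a leaf isomorphically onto that of a conjugacy class. For $\vartheta=-1$ we have $\xi^\vartheta_x=\xi_x$, and the last assertion follows from the \'etale map $M\to G\times T$.

(c) For a conjugacy class $\Oc$, the variety $\Phi^{-1}(\Oc)$ is a $T$-bundle over the open subset $\Oc\cap B^+B^-$ of $\Oc$. Hence it is smooth and connected. Its tangent spaces are spanned by the $\xi_x$ and the vertical fields. Apply Theorem \ref{t:lift} and Lemma \ref{l:flow}.\qed

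\section{The Borel and unipotent subalgebras}\label{s:borel}
In this section we prove Theorem \ref{thB}. The isomorphisms $T_i$ do not preserve $U^+$, so the next statement requires an argument.

\begin{proposition}\label{p:borel}
For $a\in\Pi$, the derivation $K_aX_a$ preserves $U^+$ and $U^{\geqslant}$.
\end{proposition}
\begin{proof}
Extend the word $(i_1,\dots,i_k)$ used in Theorem \ref{t:XY} to one of maximal length, and put $i=i_k$. Then $K_aX_a=-T_wD_{E^N}T_w^{-1}$. It sends each $K_\mu$ into $\C e_aK_\mu$ and kills $E_{\beta_k}$. It remains to treat the other $E_{\beta_m}$.

Consider any matrix with Cartan vertex $i$, and a reduced word whose roots do not include $\alpha_i$. Let $C$ be the corresponding subalgebra in \ref{P4}. As $C\cap\C[E]=\C$, an element $x\in C$ has $x_{r,t}=0$ for $r>0$, and $x_{0,t}\in C$. So \eqref{eq:double} gives
\begin{equation}\label{eq:C}
D_{F^N}(C_\gamma)\subset\sum_{s+t=N}C_{\gamma-t\alpha_i}K^tF^s .
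\end{equation}

Let $m>k$, and let $C$ be attached to $(i_{k+1},i_{k+2},\dots)$. Then $E_{\beta_m}\in T_wT_i(C)$. By \eqref{eq:conj} and \eqref{eq:C}, $T_i^{-1}D_{E^N}T_i$ sends $C$ into $\sum_sC(K^{-1}F)^s$. The map $T_wT_i$ sends this space into $U^+$.

Let $m<k$, and let $C$ be attached to the reversed word $(i_{k-1},\dots,i_1)$. By \ref{P2}, $T_w^{-1}(E_{\beta_m})$ is a multiple of $K_{-\gamma}\psi(x)$, where $x=T_{i_{k-1}}\cdots T_{i_{m+1}}(E_{i_m})$ has degree $\gamma$. These elements therefore generate the algebra
\[
C'=\bigoplus_\gamma K_{-\gamma}\,\psi(C_\gamma).
\]
Since $\psi D_{E^N}\psi=-D_{F^N}$, \eqref{eq:C} gives $D_{E^N}(C')\subset\sum_sE^sC'$. The map $T_w$ sends this space into $U^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
For $y\in\bb^-$ let $\eta_y(b)=(\Ad_by)_+\,b$, a vector field on $B^+$. The map $B^+\to B^-\backslash G$ is a $T$-bundle over an open set, and $\eta_y$ lies over the field of the right action of $y$. Let $\mathfrak X$ be the $Z^{\geqslant}$-module generated by the $\eta_y$ and the fields $b\mapsto hb$, $h\in\h$. It consists of all fields lying over $Z^{\geqslant}$-combinations of the fields of $\bb^-$.

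Rescaling the $E_j$ and the $K_j$ independently gives automorphisms of $U^{\geqslant}$. They induce the left and right translations by $T$. By Propositions \ref{p:ident} and \ref{p:borel}, the $\eta_{y_a}$ also extend to $U^{\geqslant}$. Taking brackets, all of $\mathfrak X$ extends.

The left-invariant forms on $M$ that come from $B^+$ correspond to the elements $(y,y_0)\in\dd$ with $y\in\bb^-$. By \eqref{eq:xitheta}, the $B^+$-component of $\xi^\vartheta_y$ depends only on $b_+$, lies in $\mathfrak X$, and vanishes on $T$. Hence $Z^{\geqslant}$ is a Poisson subalgebra, and its Hamiltonian fields lie in $\mathfrak X$. So $(U^{\geqslant},Z^{\geqslant})$ is a Poisson order. The bivector of $B^+$ is multiplicative and vanishes on $T$, so it is right $T$-invariant. Thus $Z^+$ is a Poisson subalgebra too.

Regard $B^+/T$ as an open subset of $G/B^-$. By \eqref{eq:Ad}, the $B^+$-component of $K_a\xi_{y_a}$ is
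\[
K_a\,by_a-(y_a+\tfrac12e_ah_a)b ,
\]
and the first term projects to zero in $G/B^-$. The fields of the left action of $\h$ extend to $U^+$ by the grading. By Proposition \ref{p:borel}, so do those of the $y_a$, and hence those of all of $\bb^-$.

We have $\eta_y(b)=by-((\Ad_by)_0+(\Ad_by)_-)b$. So every element of $\mathfrak X$ acts on $Z^+$ as a $Z^{\geqslant}$-combination of the fields of the left action of $\bb^-$. For a Hamiltonian field of $Z^+$ we may replace the coefficients by their components in $Z^+\subset\bigoplus_\lambda Z^+K_\lambda$. Thus $(U^+,Z^+)$ is a Poisson order.

Finally, $B^+\cap B^-bB^-$ is a $T$-bundle over an open subset of a $B^-$-orbit in $B^-\backslash G$. Its image in $G/B^-$ is open in a $B^-$-orbit. Both sets are smooth and connected, so Lemma \ref{l:flow} applies.
\end{proof}

\section{Dimensions of irreducible representations}\label{s:dim}
In this section we prove Theorem \ref{thC}. Fix an admissible prime $p$. We use two standard properties of good primes \cite{SS,CM}.
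\begin{enumerate}[leftmargin=*,label=\rm(G\arabic*)]
\item\label{G1} For every subset $\Psi\subset\Sigma$, the group $\Z\Sigma/\Z\Psi$ has no $p$-torsion. By admissibility, neither has $\Rad/\Z\Psi$.
\item\label{G2} In an adjoint group whose roots form a closed subsystem of $\Sigma$, the component groups of the centralizers of nilpotent elements have order prime to $p$.
\end{enumerate}

\subsection{Multidegrees and growth}
Give the coordinate $F_\beta^{N_\beta}$ on $N^-=\Spec Z^-$ the weight $N_\beta\beta$. A closed irreducible $T$-stable subvariety $Y\subset N^-$ has a multidegree $[Y]\in\operatorname{Sym}(\Z\Sigma)$. This is its equivariant fundamental class, see \cite[Chapter 8]{MS} and \cite[\S6.6]{CG}.

\begin{lemma}\label{l:growth}
Let $d=\dim Y$. Suppose that $U^-\ot_{Z^-}\C(Y)$ has a module of dimension $n$ over $\C(Y)$. Then there are integers $n_J$ such that
\[
n\,[Y]=\sum_{J\subset\fO_+,\ |J|=d}n_J\prod_{\beta\in J}N_\beta\prod_{\beta\in\fO_+\setminus J}(N_\beta\beta).
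\]
\end{lemma}
\begin{proof}
Choose $\nu:\Z^\I\to\mathbb R$ such that the $\nu(\alpha_j)$ are positive and algebraically independent. Filter $U^-$ and $\C[Y]$ by giving degree $\nu(\mu)$ to elements of weight $-\mu$. Let $v_1,\dots,v_n$ be a basis of the module, and put
\[
h(t)=\dim_\C\sum_jU^-_{\le t}\,v_j .
\]
The algebra $U^-$ has a finite homogeneous basis over $Z^-$. Clearing the denominators of the matrices of this basis gives a constant $t_0$ with
\[
n\dim\C[Y]_{\le t}\le h(t)\le n\dim\C[Y]_{\le t+t_0} .
\]
Degenerating $Y$ to a monomial scheme, we conclude that
\begin{equation}\label{eq:h1}
h(t)\sim\frac{t^d}{d!}\cdot\frac{n\,[Y](\nu)}{\prod_{\beta\in\fO_+}\nu(N_\beta\beta)}\qquad(t\to\infty).
\end{equation}

Now order the expressions $F^{\mathbf k}v_j$, with $F^{\mathbf k}$ a PBW monomial, first by degree, then lexicographically in $\mathbf k$, then by $j$. Let $\beta\in\fO_+$. By \ref{P3}, $F_\beta F^{\mathbf k}$ is a non-zero multiple of $F^{\mathbf k+\epsilon_\beta}$ plus smaller monomials. So the set of expressions that are linear combinations of smaller ones is stable under $\mathbf k\mapsto\mathbf k+\epsilon_\beta$.

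The remaining expressions of degree at most $t$ are counted by $h(t)$. The non-Cartan exponents are bounded, so the remaining expressions form finitely many complements of monomial ideals in $\mathbb N^{\fO_+}$. Their set is thus a finite disjoint union of translates of cones $\mathbb N^J$ with $J\subset\fO_+$. By \eqref{eq:h1}, only $|J|\le d$ occurs. If $n_J$ is the number of translates of $\mathbb N^J$, then
\[
h(t)\sim\frac{t^d}{d!}\sum_{|J|=d}\frac{n_J}{\prod_{\beta\in J}\nu(\beta)} .
\]
Comparison with \eqref{eq:h1} gives the identity evaluated at $\nu$. By algebraic independence it holds as an identity of polynomials.
\end{proof}

\subsection{A subvariety of half dimension}
Let $\Oc$ be a conjugacy class of $G$, with images $\Oc_k$ in the simple adjoint factors. Choose $g=s\exp(e)\in\Oc$ with $s\in T$ and $e$ nilpotent in the Lie algebra of $G_s=Z_G(s)^\circ$. By Bala--Carter theory \cite[Chapter 8]{CM} we may arrange the following.
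\begin{itemize}[leftmargin=*]
\item $e$ is distinguished in a Levi subgroup $H\subset G_s$ that is standard for $B^-\cap G_s$.
\item There is a parabolic subgroup $P\supset B^-\cap H$ of $H$, with nilradical $\mathfrak u$, such that $P\cdot e$ is open in $\mathfrak u$, $Z_H(e)\subset P$ and $\dim H\cdot e=2\dim\mathfrak u$.
\end{itemize}
Let $R\subset N^-$ now denote the unipotent radical of the parabolic subgroup of $G_s$ with Levi factor $H$ that contains $B^-\cap G_s$. Let $\mathfrak r$ be its Lie algebra. Write $\n^-=\mathfrak c\oplus\n_s$, where $\n_s$ is the centralizer of $s$ and $\mathfrak c$ is a sum of root spaces. The map
\begin{equation}\label{eq:jordan}
\mathfrak c\times\n_s\to sN^-,\qquad(c,v)\mapsto\exp(c)\,s\exp(v)\exp(-c)
\end{equation}
is $T$-equivariant and has bijective differential at the origin. Since $T$ contains a contracting one-parameter subgroup, it is an isomorphism. Let $\mathcal L\subset\Oc\cap sN^-$ be the image of $\mathfrak c\times(RP\cdot e)$, and let $Y\subset N^-$ be the closure of $s^{-1}\mathcal L$.

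\begin{lemma}\label{l:Y}
$Y$ is a product of subvarieties of dimensions $\frac12\dim\Oc_k$, one in each simple factor, and $[Y]\not\equiv0\pmod p$.
\end{lemma}
\begin{proof}
The construction is a product over the simple factors. The orbit $RP\cdot e\subset\mathfrak u\oplus\mathfrak r$ has tangent space $\mathfrak u\oplus[\mathfrak r,e]$ at $e$. By duality, $\ad e$ has the same rank on $\mathfrak r$ and on the opposite nilradical. So
\[
\dim\Oc=2\dim\mathfrak c+2\dim\mathfrak u+2\dim[\mathfrak r,e]=2\dim Y,
\]
and the same count applies to each factor.

By \eqref{eq:jordan}, $[Y]$ is a product of roots times the multidegree of $\overline{RP\cdot e}$ in $\mathfrak u\oplus\mathfrak r$. Roots are non-zero in $\Z\Sigma/p\Z\Sigma$. Let $\Sigma_H$ be the roots of $H$. Restrict the last factor to the connected center of the image of $H$ in the adjoint group of $G$. This torus has character lattice $\Z\Sigma/(\Z\Sigma\cap\mathbb Q\Sigma_H)$, and it fixes the smooth point $e$ of $\overline{RP\cdot e}$. The restriction is therefore, up to sign, the product of the weights of the normal space $\mathfrak r/[\mathfrak r,e]$.

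Each of these weights is the image of a root $\gamma\notin\mathbb Q\Sigma_H$. If the image were divisible by $p$, then $\Z\Sigma/(\Z\Sigma_H+\Z\gamma)$ would have $p$-torsion, contrary to \ref{G1}. A polynomial ring over $\Ff_p$ is a domain, so $[Y]\not\equiv0$.
\end{proof}

\subsection{Spreading a module}
We regard $B^-$ as $\{1\}\times B^-\subset M$, so that $\Phi$ is the identity on it. For a field $\Ff\supset\C$ and $x\in M(\Ff)$, put $\cH_x=U\ot_Z\Ff$.

\begin{lemma}\label{l:line}
Let $\gamma:\mathbb A^1_\Ff\to\Phi^{-1}(\Oc)$ be a morphism. Then the $\Ff$-algebras $\cH_{\gamma(0)}$ and $\cH_{\gamma(1)}$ have isomorphic semisimple quotients by their radicals.
\end{lemma}
\begin{proof}
In characteristic $0$, the radical is the kernel of the trace form of the regular representation. By Theorem \ref{thA}(c), this form has constant rank on $\Phi^{-1}(\Oc)$. So the semisimple quotients form a bundle of separable algebras. Pull it back to $\Ff[t]$. Its center is finite \'etale over $\Ff[t]$, hence a product of rings $\Ff'[t]$ with $\Ff'/\Ff$ finite. Over each factor we have an Azumaya algebra. Its Brauer class comes from $\Ff'$ by \cite[Theorem 7.5]{AG}. So its fibers at $0$ and $1$ have the same degree and the same class.
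\end{proof}

\begin{proposition}\label{p:spread}
Let $V$ be an irreducible $\cH_g$-module and $\Kk=\C(\mathcal L)$. Then $U\ot_Z\Kk$ has a module of dimension $c\dim V$ over $\Kk$, for some $c$ prime to $p$.
\end{proposition}
\begin{proof}
\emph{The torus orbit.} Let $T'=T/Z(H)=\Spec\C[\Z\Sigma_H]$. Since $Z(H)$ centralizes $g$, the group $D=\Hom(\Z^\I/\Z\Sigma_H,\C^\times)$ acts on $\cH_g$ through the grading. Its subgroup $\Gamma=\Hom(\Z^\I/\Rad,\C^\times)$ is generated by the characters $q(\mu,\cdot)$ and $q(\cdot,\mu)$. So $\Gamma$ acts by conjugation with the commuting elements $K_\mu L_\nu$. The index of $D_1=D^\circ\Gamma$ in $D$ is the order of the torsion subgroup of $\Rad/\Z\Sigma_H$. It is prime to $p$ by \ref{G1}.

The group $D_1$ fixes the isomorphism class of $V$, so it acts projectively on $V$. The commutator pairing of this action takes finitely many values, so it is trivial on $D^\circ\times D_1$. It is also trivial on $\Gamma\times\Gamma$. The associated central extension is thus diagonalizable and splits, and $V$ is $D_1$-equivariant.

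Inducing to $D$ gives a semisimple $\cH_g$-module $V'$ of dimension $[D:D_1]\dim V$, graded by $\Z^\I/\Z\Sigma_H$. Consider the $\Z^\I$-graded $U$-module $\bigoplus_{\mu\in\Z^\I}V'_{\bar\mu}$. It is free of rank $\dim V'$ over $\C[T']$, and $Z$ acts on it through the orbit map $t\mapsto tgt^{-1}$. Its geometric fibers are twists of $V'$ by automorphisms. Hence, for every field $\Ff\supset\C$ and every $t\in T'(\Ff)$, the algebra $\cH_{tgt^{-1}}$ has a semisimple module of dimension $\dim V'$.

\emph{The generic point.} Let $(c_0,v)$ correspond under \eqref{eq:jordan} to the generic point $x\in\mathcal L(\Kk)$. Let $v_H$ be the component of $v$ in $\mathfrak u$; it lies in $(P\cdot e)(\Kk)$. The elements of $R$ that move $v_H$ to $v$ form a torsor under a unipotent group, which has a $\Kk$-point.

The elements of $P/Z(H)$ that move $e$ to $v_H$ form a torsor under the centralizer of $e$ in $H/Z(H)$. The identity component of this centralizer is unipotent because $e$ is distinguished. Its component group has order prime to $p$ by \ref{G2}. So this torsor has a point over an extension $\Kk'/\Kk$ of degree prime to $p$. By the Bruhat decomposition, the point is a product of elements of root subgroups of $P$ followed by some $t\in T'(\Kk')$.

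Thus $x$ is obtained from $tgt^{-1}$ by finitely many conjugations by elements of one-parameter unipotent groups over $\Kk'$, first in $P$ and then in $N^-$. Each conjugation moves along an affine line in $\Oc\cap B^-$. By Lemma \ref{l:line}, $\cH_x\ot_\Kk\Kk'$ has a module of dimension $\dim V'$ over $\Kk'$. Restricting scalars, we can take $c=[\Kk':\Kk]\,[D:D_1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}
(a) By Theorem \ref{thA}(c) we may assume that $z=g$. Put $d_k=\frac12\dim\Oc_k$. Restrict the module of Proposition \ref{p:spread} to $U^-$ and apply Lemma \ref{l:growth} with $n=c\dim V$.

By Lemma \ref{l:Y}, $[Y]$ is homogeneous of degree $|\Sigma_k\cap\Sigma_+|-d_k$ in the variables of $\Z\Sigma_k$, for each $k$. Taking this component of the identity, we keep only the sets $J$ with exactly $d_k$ elements in the $k$-th factor. So $\prod_k\ell_k^{d_k}$ divides every coefficient of $c\dim V\cdot[Y]$. As $p\nmid c$ and $[Y]\not\equiv0\pmod p$, the $p$-part of $\prod_k\ell_k^{d_k}$ divides $\dim V$. This holds for every admissible $p$.

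(b) The example imitates the behavior of $\mathfrak{sl}_3$ in characteristic $3$. Let $\omega$ be a primitive cube root of unity, and let $\bq$ be the $2\times2$ matrix with all entries $\omega$. It has Cartan type $A_2$, with all $N_\beta=3$. Take $\Lambda=3\Z^2=\Z\Sigma$. Here $\Rad/\Z\Sigma\simeq\Z/3$, so $3$ is not admissible.

Let $u\in N^-$ be regular unipotent; its class has dimension $6$. For a character $\chi$ of $U^0$ that is trivial on $K_\Lambda$ and $L_\Lambda$, let $V(\chi)$ be the universal $\cH_u$-module generated by a vector of weight $\chi$ killed by $E_1,E_2$. It has dimension $27$ by \ref{P3}.

Let $v$ be the generator of $V(\varepsilon)$, where $\varepsilon$ is the trivial character. Then $E_jF_kv=\delta_{jk}(K_j-L_j)v=0$. The vectors $F_1v$ and $F_2v$ are linearly independent. They have the same weight $\chi$, because all entries of $\bq$ are equal. Hence
\[
\dim\Hom(V(\chi),V(\varepsilon))\ge2 .
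\]
By Schur's lemma, one of these two modules is reducible. So $\cH_u$ has an irreducible module of dimension less than $27$.\qed

\begin{thebibliography}{AAR2}
\bibitem[AAR1]{AAR1} N. Andruskiewitsch, I. Angiono and F. Rossi Bertone, \emph{The quantum divided power algebra of a finite-dimensional Nichols algebra of diagonal type}, arXiv:1501.04518.
\bibitem[AAR2]{AAR2} N. Andruskiewitsch, I. Angiono and F. Rossi Bertone, \emph{Lie algebras arising from Nichols algebras of diagonal type}, arXiv:1911.06586.
\bibitem[AAY]{AAY} N. Andruskiewitsch, I. Angiono and M. Yakimov, \emph{Poisson orders on large quantum groups}, arXiv:2008.11025.
\bibitem[An1]{An1} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013).
\bibitem[An2]{An2} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups 21 (2016).
\bibitem[AV]{AV} I. Angiono and C. Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.
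\bibitem[AG]{AG} M. Auslander and O. Goldman, \emph{The Brauer group of a commutative ring}, Trans. Amer. Math. Soc. 97 (1960).
\bibitem[BG]{BG} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic reflection algebras and representation theory}, J. Reine Angew. Math. 559 (2003).
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[CM]{CM} D. Collingwood and W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[DK]{DK} C. De Concini and V. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. 92, Birkh\"auser, 1990.
\bibitem[DKP]{DKP} C. De Concini, V. Kac and C. Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. 5 (1992).
\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Quantum groups}, Lecture Notes in Math. 1565, Springer, 1993.
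\bibitem[H1]{H1} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. 220 (2009).
\bibitem[H2]{H2} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010).
\bibitem[Kr]{Kr} K. Kremnizer, \emph{Proof of the De Concini--Kac--Procesi conjecture}, arXiv:math/0611236.
\bibitem[LY]{LY} J.-H. Lu and M. Yakimov, \emph{Group orbits and regular partitions of Poisson manifolds}, Comm. Math. Phys. 283 (2008).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[MS]{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Springer, 2005.
\bibitem[STS]{STS} M. Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. Res. Inst. Math. Sci. 21 (1985).
\bibitem[Se]{Se} A. Sevostyanov, \emph{Q-W-algebras, Zhelobenko operators and a proof of De Concini--Kac--Procesi conjecture}, arXiv:2102.03208.
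\bibitem[SS]{SS} T. A. Springer and R. Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. 131, Springer, 1970.
\bibitem[Ti]{Ti} A. Tikaradze, \emph{An analogue of the Kac--Weisfeiler conjecture}, arXiv:1007.2387.
\end{thebibliography}
\end{document}
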